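\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}
\def\GG{{\mathbb G}}

\def\shA{{\mathcal A}}
\def\shB{{\mathcal B}}
\def\shC{{\mathcal C}}
\def\shD{{\mathcal D}}
\def\shE{{\mathcal E}}
\def\shF{{\mathcal F}}
\def\shI{{\mathcal I}}
\def\shJ{{\mathcal J}}
\def\shM{{\mathcal M}}
\def\shO{{\mathcal O}}
\def\shQ{{\mathcal Q}}
\def\shR{{\mathcal R}}
\def\shS{{\mathcal S}}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\divis}{div}
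\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\WDiv}{WDiv}
\def\lra{\longrightarrow}
\def\ra{\rightarrow}

\begin{document}

\title[Quotient presentations]{Quotient presentations for schemes and stacks
of affine intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an algebraic stack is a good quotient of a quasiaffine scheme by
a general linear group if and only if it is quasicompact and has affine
diagonal. Among such algebraic spaces, the schemes are exactly those for
which a torus suffices. For normal prevarieties we classify the presentations
that are principal bundles in codimension one. If the group is
diagonalizable, the classifying data are groups of Weil divisors, as in the
toric theorem of A'Campo-Neuen, Hausen and Schr\"oer. In contrast to the
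toric case, the quotient map must be allowed to contract divisors: we
construct a normal threefold of affine intersection for which no reductive
group avoids this.
\end{abstract}

\maketitle

\section*{Introduction}

Homogeneous coordinates on $\PP^n$ come from writing it as a quotient of a
quasiaffine variety. Which other spaces can be written in this way?
Cox \cite{Cox} did so for toric varieties, and Kajiwara \cite{Kajiwara} gave
a second construction for those with enough invariant Cartier divisors.
A'Campo-Neuen, Hausen and Schr\"oer \cite{AHS} unified both under the name
\emph{quotient presentation}. They proved that a toric prevariety has a
quotient presentation exactly when it is of \emph{affine intersection},
meaning that its diagonal is affine. They also classified the presentations
by \emph{triangles}, which are lattices of invariant Weil divisors that
generate the topology.

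Later work has left the toric setting in two directions, each with a
hypothesis of its own. The theory of Cox sheaves \cite{BH,ADHL} treats normal
varieties for which a suitable sheaf of divisorial algebras is of finite
type. The other direction concerns free actions. Hausen \cite{Hausen}
identified the free torus quotients of quasiaffine varieties with the
divisorial prevarieties. Totaro \cite{Totaro} and Gross \cite{Gross} proved
that a quasicompact quasiseparated stack with affine stabilizers has the form
$[\hat{X}/\GL_n]$ with $\hat{X}$ quasiaffine if and only if it has the
resolution property. This implies affine intersection, but is strictly
stronger, and it is hard to verify.

Here we remove both hypotheses. By a quotient presentation we mean a good
quotient $q\colon\hat{X}\ra X$ of finite type for the action of a reductive
group on a quasiaffine scheme. Our main result, Theorem~\ref{existence},
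holds over any ground ring: \emph{An algebraic stack admits a quotient
presentation if and only if it is quasicompact and of affine intersection,
and then the group can be taken to be $\GL_n$.} For schemes a split torus
suffices, and this characterizes schemes among algebraic spaces
(Theorem~\ref{tori}). The classification by triangles extends to all normal
prevarieties of affine intersection, and it has a version for every reductive
group (Theorem~\ref{classification} and Corollary~\ref{triangles}).

The toric presentations of \cite{AHS} have a further property, which we call
\emph{strictness}: they are principal bundles in codimension one and contract
no divisors. This property cannot be kept. Theorem~\ref{no strict} gives a
normal complex threefold of affine intersection that has no strict
presentation for any reductive group. The threefold is nonseparated. For
separated varieties we rule out strictness only for diagonalizable groups,
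and the case of arbitrary reductive groups is left open.

The paper has five sections. Section~1 contains the definitions and shows
that affine intersection is necessary. In Section~2 we prove that it is
sufficient. The idea is to factor a pairing of coherent sheaves through a
free module in a universal way. Section~3 deals with schemes and tori, and
Section~4 with the classification. The last section is devoted to strict
presentations.

%===========================================================
\section{Quotient presentations}

In the first three sections, $k$ is an arbitrary ground ring. Algebraic
spaces and stacks are assumed to be quasiseparated.

We call a flat affine group scheme $G$ of finite presentation over $k$
\emph{reductive} if it is geometrically reductive in the sense of
\cite[Section~9]{Alper}: for each equivariant surjection $A\ra B$ of
$k$-algebras, every element of $B^G$ has a positive power that lifts to
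$A^G$. Examples are $\GL_n$, the diagonalizable group schemes $\Spec k[W]$
with $W$ finitely generated, and the usual reductive groups over a field,
connected or not.

Let $X$ be an algebraic stack and $Y=\Spec(\shA)\ra X$ an affine morphism.
By a \emph{$G$-action on $Y$ over $X$} we mean an action of $G$ on the
quasicoherent $\shO_X$-algebra $\shA$. The morphism is a \emph{good quotient}
if $\shO_X\ra\shA^G$ is bijective. Good quotients are stable under flat base
change, and under any base change if $G$ is diagonalizable. For reductive $G$
they are surjective \cite[Theorem~5.3.1]{Alper}.

\begin{definition}
A \emph{quotient presentation} of an algebraic stack $X$ consists of a
reductive group $G$, a quasiaffine scheme $\hat{X}$, and an affine morphism
$q\colon\hat{X}\ra X$ of finite type, together with a $G$-action on $\hat{X}$
over $X$ for which $q$ is a good quotient.
\end{definition}

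\begin{example}
The toric quotient presentations are good quotients by diagonalizable groups
\cite{AHS}, so they are quotient presentations in our sense. So is every
principal $\GL_n$-bundle with quasiaffine total space.
\end{example}

The necessity of affine intersection follows from known facts on moduli
spaces; compare \cite[Lemma~2.7]{Landi}.

\begin{lemma}\label{affine quotient}
Let $Y\ra Z$ be a good quotient by a reductive group $G$, where $Y$ is an
affine scheme and $Z$ is an algebraic space. Then $Z$ is an affine scheme.
\end{lemma}

\begin{proof}
Both $Z$ and $\Spec\Gamma(Y,\shO_Y)^G$ are adequate moduli spaces for the
stack $[Y/G]$, see \cite[Theorem~9.1.4]{Alper}. Adequate moduli spaces are
universal for maps to algebraic spaces \cite[Theorem~3.12]{AHR}, hence
unique.
\end{proof}

\begin{proposition}\label{necessary}
An algebraic stack with a quotient presentation is quasicompact and of affine
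intersection.
\end{proposition}

\begin{proof}
Since $q\colon\hat{X}\ra X$ is surjective, $X$ is quasicompact. Choose a
smooth surjection $U\ra X$ with $U$ affine. Then
$\hat{U}=U\times_X\hat{X}$ is affine, and so is
$\hat{U}\times_{\hat{X}}\hat{U}$, because $\hat{X}$ is a separated scheme.
By flat base change, $\hat{U}\times_{\hat{X}}\hat{U}\ra U\times_XU$ is a good
quotient. Lemma~\ref{affine quotient} shows that $U\times_XU$ is affine.
Hence the diagonal of $X$ is affine.
\end{proof}

%===========================================================
\section{Existence of quotient presentations}

In this section we prove the converse of Proposition~\ref{necessary}. Let $X$
be a quasicompact algebraic stack of affine intersection, and fix a smooth
surjection $\pi\colon U\ra X$ with $U$ affine. Then $\pi$ is affine, and
$\shB=\pi_*\shO_U$ is a faithfully flat $\shO_X$-algebra. Write
$$
U_2=U\times_XU=\Spec(\shB\otimes\shB),
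$$
with projections $p_1,p_2\colon U_2\ra U$. Let $t$ be the coordinate on
$\AA^1$.

Over an arbitrary ground ring there is no Reynolds operator. We control
invariants by degenerating orbits instead.

\begin{definition}
Let $Y\ra X$ be affine, with a $G$-action over $X$. A \emph{link} on $Y$
consists of $X$-morphisms
$$
y_1,y_2\colon U\lra Y,\qquad z\colon U_2\lra Y,\qquad
z_1,z_2\colon U_2\times\AA^1\lra Y
$$
with the following property for $i=1,2$. The restriction of $z_i$ to $t=0$ is
$y_i\circ p_i$, and its restriction to $U_2\times\GG_m$ is $g_i\cdot z$ for
some $g_i\in G(U_2\times\GG_m)$.
\end{definition}

Links pull back along affine morphisms $X'\ra X$. Links on $Y$ and $Y'$, for
groups $G$ and $G'$, give a link on $Y\times_XY'$ for $G\times G'$.

\begin{lemma}\label{link}
If $Y$ has a link, then there is a $G$-stable closed substack
$\hat{X}\subset Y$ such that $\hat{X}\ra X$ is a good quotient and $y_1$
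factors through $\hat{X}$.
\end{lemma}

\begin{proof}
Let $\hat{X}=\Spec(\shA)$ be the schematic image of the equivariant morphism
$G\times U_2\ra Y$, $(g,u)\mapsto g\cdot z(u)$. Thus $\shA$ is a $G$-stable
subalgebra of $k[G]\otimes_k(\shB\otimes\shB)$, where $G$ acts by translation
on the first factor. Taking invariants, we see that
$$
z^*\colon\shA^G\lra\shB\otimes\shB
$$
is injective. Each $z_i$ factors through $\hat{X}$, because its restriction
to the schematically dense open subset $U_2\times\GG_m$ does. Restricting to
$t=0$ and then to the diagonal $U\ra U_2$ shows that $y_i$ factors through
$\hat{X}$ as well.

Let $f$ be a section of $\shA^G$ over an affine scheme $\Spec(R)$ that is
smooth over $X$, and let $B$ be the $R$-algebra given by $\shB$. The
polynomial $z_i^*f\in(B\otimes_RB)[t]$ becomes equal to $z^*f$ after
inverting $t$, since $f$ is invariant. So it is the constant $z^*f$. Setting
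$t=0$ gives
$$
y_1^*f\otimes1=z^*f=1\otimes y_2^*f.
$$
Applying the multiplication $B\otimes_RB\ra B$, we get $y_1^*f=y_2^*f$. By
faithfully flat descent, this element is some $h\in R$. Now $z^*(f-h)=0$,
whence $f=h$. So $\shO_X\ra\shA^G$ is surjective. It is injective because
$\shO_X\ra\shB\otimes\shB$ is.
\end{proof}

The next construction is the main step. Its model is the classical
description of matrices of bounded rank as products of two matrices, up to
the action of $\GL_n$.

\begin{proposition}\label{generation}
Suppose that $X$ is noetherian, and let $\shF$ be a coherent sheaf on $X$.
Then there is an affine morphism $Y\ra X$ of finite type, with an action of
some $\GL_n$ over $X$ and a link, such that the pullback $\shF_Y$ is globally
generated.
\end{proposition}

\begin{proof}
On a noetherian stack, every quasicoherent sheaf is the filtered union of its
coherent subsheaves \cite[Proposition~15.4]{LMB}. Hence
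$$
\Gamma(U,\pi^*\shF)=\Gamma(X,\shF\otimes\shB)=
\varinjlim\Gamma(X,\shF\otimes\shC),
$$
where $\shC$ runs through the coherent subsheaves of $\shB$. Let
$\epsilon\colon\pi^*\shB\ra\shO_U$ be the adjunction map. Since $U$ is
affine, we find a coherent $\shC_0\subset\shB$ and sections
$s_1,\ldots,s_m\in\Gamma(X,\shF\otimes\shC_0)$ such that the
$(1\otimes\epsilon)(\pi^*s_i)$ generate $\pi^*\shF$.

The $\shO_U$-module $\pi^*\shB$ is flat. By Lazard's theorem, the inclusion
$\pi^*\shC_0\ra\pi^*\shB$ factors through a free module of finite rank. The
image of that module lies in $\pi^*\shC_1$ for some coherent $\shC_1$ with
$\shC_0\subset\shC_1\subset\shB$. Repeating this once, we obtain inclusions
$\iota_0\colon\shC_0\ra\shC_1$ and $\iota_1\colon\shC_1\ra\shC_2$ of coherent
subsheaves of $\shB$, and maps
$$
\pi^*\shC_0\stackrel{\alpha}{\lra}\shO_U^{r}
\stackrel{\beta}{\lra}\pi^*\shC_1
\stackrel{\gamma}{\lra}\shO_U^{r'}
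\stackrel{\delta}{\lra}\pi^*\shC_2
$$
with $\beta\alpha=\iota_0$ and $\delta\gamma=\iota_1$.

Set $n=r+r'$ and $\shD=\mathcal{H}om(\shC_2,\shO_X)$. Define $Y$ as follows.
A point of $Y$ over $T\ra X$ is a column $a=(a_j)$ of $n$ linear forms on
$(\shC_0)_T$ together with a row $b=(b_j)$ of $n$ linear forms on $\shD_T$,
such that $\sum b_j\otimes a_j$ is the pullback of the evaluation pairing
$\shD\otimes\shC_0\ra\shO_X$. Then $Y$ is a closed substack of
$\Spec\Sym(\shC_0^{\oplus n}\oplus\shD^{\oplus n})$, and $\GL_n$ acts on it
over $X$ by $g\cdot(a,b)=(ga,bg^{-1})$.

Using the universal pair $(a,b)$, set
$s_{ij}=(1\otimes a_j)(s_i)\in\Gamma(Y,\shF_Y)$. The formation of $\shD$
commutes with flat base change, so the restriction of $\epsilon$ to
$\pi^*\shC_2$ is a section $e$ of $\pi^*\shD$. On $Y\times_XU$ we have
$$
\sum_j b_j(e)\,s_{ij}=(1\otimes\epsilon)(\pi^*s_i).
$$
Thus the $s_{ij}$ generate $\shF_Y$ after a faithfully flat base change.
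Hence they generate $\shF_Y$.

It remains to find a link. Any factorization
$$
(\shC_0)_T\stackrel{a}{\lra}\shO_T^n\stackrel{c}{\lra}(\shC_2)_T
$$
of $\iota_1\iota_0$ defines a point $[a,c]$ of $Y$, in which $b_j$ is
evaluation on the image of the $j$-th basis vector. We have
$g\cdot[a,c]=[ga,cg^{-1}]$. Over $U$, set
$$
y_1=\left[\binom{\alpha}{0},(\iota_1\beta,\,0)\right],\qquad
y_2=\left[\binom{0}{\gamma\iota_0},(0,\,\delta)\right].
$$
Over $U_2$, pull back $\alpha,\beta$ along $p_1$ and $\gamma,\delta$ along
$p_2$. The composition $\gamma\beta$ still makes sense, because $\shC_1$ is a
sheaf on $X$. Set
$$
z=\left[\binom{\alpha}{0},(\iota_1\beta,\,\delta)\right],\quad
z_1=\left[\binom{\alpha}{0},(\iota_1\beta,\,t\delta)\right],\quad
z_2=\left[\binom{t\alpha}{\gamma\iota_0},(0,\,\delta)\right].
$$
All five are factorizations of $\iota_1\iota_0$, and $z_i$ restricts to
$y_i\circ p_i$ at $t=0$. For invertible $t$, the relations
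$\beta\alpha=\iota_0$ and $\delta\gamma=\iota_1$ give $z_i=g_i\cdot z$ with
$$
g_1=\begin{pmatrix}1&0\\0&t^{-1}\end{pmatrix},\qquad
g_2=\begin{pmatrix}t&0\\ \gamma\beta&1\end{pmatrix}.
$$
So these data form a link.
\end{proof}

We pass from global generation to quasiaffineness by a limit argument, as is
done for frame bundles in \cite{Gross}. It rests on the following results on
quasicompact algebraic stacks.
\begin{enumerate}
\item[(A)] A stack with affine stabilizers on which every quasicoherent sheaf
is globally generated is a quasiaffine scheme. This is the case $n=0$ of the
main theorem of \cite{Gross}.
\item[(B)] Suppose the limit of a filtered inverse system with affine
transition maps is quasiaffine, or has affine diagonal. Then some member of
the system has the same property \cite[Theorem~C]{Rydh15}.
\item[(C)] Every such stack is the limit of a filtered inverse system of
stacks of finite presentation over $\ZZ$ with affine transition maps
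\cite[Theorem~A and Corollary~C]{Rydh23}.
\end{enumerate}
We need (C) only for nonnoetherian stacks.

\begin{theorem}\label{existence}
For an algebraic stack $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is quasicompact and of affine intersection.
\item[(ii)] $X$ admits a quotient presentation.
\item[(iii)] $X$ admits a quotient presentation with group $\GL_n$, for some
$n$, that has a section over a smooth covering of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{necessary}, it suffices to deduce (iii) from (i). Neither
statement depends on the ground ring, so we take $k=\ZZ$.

Assume first that $X$ is noetherian. For each isomorphism class of coherent
sheaves $\shF$, choose $Y_\shF\ra X$ as in Proposition~\ref{generation}. For
a finite set $\Lambda$ of such classes, let $Y_\Lambda$ be the fiber product
over $X$ of the $Y_\shF$ with $\shF\in\Lambda$. The limit
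$Y_\infty=\varprojlim Y_\Lambda$ has an affine morphism $f$ to $X$, so it is
quasicompact with affine diagonal. A quasicoherent sheaf $\shM$ on $Y_\infty$
is a quotient of $f^*f_*\shM$, hence of a direct sum of sheaves $f^*\shF$
with $\shF$ coherent. These are globally generated. By (A), the stack
$Y_\infty$ is a quasiaffine scheme, and by (B) so is some $Y=Y_\Lambda$.

Thus we have a quasiaffine scheme $Y$, affine and of finite type over $X$,
with an action of a group $G=\GL_{n_1}\times\ldots\times\GL_{n_l}$ and a
link. Such a $Y$ also exists if $X$ is not noetherian. Indeed, (B) and (C)
give an affine morphism from $X$ to a noetherian stack of affine
intersection, and we pull back along it. Now Lemma~\ref{link} yields a closed
subscheme $\hat{X}\subset Y$ that is a quotient presentation with group $G$
and has a section over a smooth covering.

Finally, embed $G$ as block diagonal matrices in $H=\GL_n$, where
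$n=\sum n_i$. The quotient $H/G$ parametrizes complete systems of orthogonal
idempotent matrices of ranks $n_i$, so it is affine. The bundle $H\ra H/G$ is
Zariski locally trivial. Consider the associated bundle
$\hat{X}'=(H\times\hat{X})/G$. It is quasiaffine over $H/G$, hence a
quasiaffine scheme. It is affine and of finite type over $H/G\times X$, hence
over $X$. If $\hat{X}=\Spec(\shA)$, then its sheaf of $H$-invariants is
$(k[H]\otimes\shA)^{H\times G}=\shA^G=\shO_X$. Since $\hat{X}'$ contains
$\hat{X}$, it has the required section.
\end{proof}

\begin{example}
The $\GG_m$-gerbe of a nontorsion class in $H^2(Z,\GG_m)$ on a separated
noetherian scheme $Z$ has affine diagonal, but is not a global quotient
stack; see the introduction of \cite{Gross}. It is nevertheless a good
quotient of a quasiaffine scheme. So is every separated algebraic space of
finite type over a field, whatever its singularities.
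\end{example}

%===========================================================
\section{Schemes and torus quotients}

Homogeneous coordinates in the usual sense belong to diagonalizable groups.
Recall that an action of $\Spec k[W]$ on $\Spec(\shA)$ over $X$ is a
$W$-grading of $\shA$, with sheaf of invariants $\shA_0$. The following
variant of the extended Rees algebra takes the place of an effective Cartier
divisor with support $X\setminus U$.

\begin{lemma}\label{rees}
Let $X$ be a noetherian scheme of affine intersection and $U\subset X$ an
affine open subset. Then there is a good quotient $q\colon Y\ra X$ of finite
type by $\GG_m$, and a function $f\in\Gamma(Y,\shO_Y)$ with $Y_f=q^{-1}(U)$.
\end{lemma}

\begin{proof}
Let $j\colon U\ra X$ be the inclusion, $\shB=j_*\shO_U$, and $\shI$ the ideal
of the reduced complement of $U$. Since $j$ is affine, we have
$\shI\shB=\shB$. So there is a coherent subsheaf $\shC\subset\shB$ with
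$1\in\Gamma(X,\shI\shC)$.

The kernel of $\shO_X\ra\shB$ is annihilated by a power of $\shI$. By the
Artin--Rees lemma, some power $\shJ=\shI^m$ with $m\geq1$ maps injectively to
$\shB$. We regard $\shJ$ and the higher powers of $\shI$ as subsheaves of
$\shC$. The coherent sheaf $\shC/\shJ$ vanishes on $U$, so
$\shI^l\shC\subset\shJ$ for some $l\geq m$. Let
$$
\shA\subset\shO_X/\shJ\times\shB[t,t^{-1}]
$$
be the $\shO_X$-subalgebra generated by $0\times\shC t$ and
$0\times\shI^lt^{-1}$. It is $\ZZ$-graded and of finite type.

The map $\shO_X\ra\shO_X/\shJ\times\shB$ is injective, and its image contains
$0\times\shJ$. The algebra $\shA_0$ is generated by
$0\times\shI^l\shC\subset0\times\shJ$. Hence $\shA_0=\shO_X$. The global
section $f=(0,t)$ lies in $\shI\shA$, and it is a unit in
$\shA|_U=\shO_U[t,t^{-1}]$. So $Y=\Spec(\shA)$ has the desired properties.
\end{proof}

\begin{theorem}\label{tori}
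For an algebraic space $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is a quasicompact scheme of affine intersection.
\item[(ii)] $X$ admits a quotient presentation whose group is a split torus.
\item[(iii)] $X$ admits a quotient presentation whose group is
diagonalizable.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose (i) holds. There is an affine morphism from $X$ to a noetherian
scheme of affine intersection \cite[Theorem~C.9]{TT}, and quotient
presentations by tori pull back along affine morphisms. So we may assume that
$X$ is noetherian. Choose an affine open covering $U_1,\ldots,U_r$, with
corresponding $Y_i$ and $f_i$ from Lemma~\ref{rees}. Then
$$
q\colon\hat{X}=Y_1\times_X\ldots\times_XY_r\lra X
$$
is a good quotient by $\GG_m^r$. The sets $\hat{X}_{f_i}=q^{-1}(U_i)$ are
affine and cover $\hat{X}$, so $\hat{X}$ is quasiaffine. This gives (ii), and
(ii) implies (iii).

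Now let $q\colon\hat{X}=\Spec(\shA)\ra X$ be a quotient presentation with
group $G=\Spec k[W]$. By Proposition~\ref{necessary}, we only have to find an
affine open neighborhood of a given point $x\in X$. Let $W_x\subset W$ be the
group of degrees of homogeneous units of $\shA$ defined over Zariski
neighborhoods of $x$. It is finitely generated. After replacing $X$ by a
quasicompact open neighborhood of $x$, each $w\in W_x$ is the degree of a
global homogeneous unit.

Let $Z$ be the reduced complement of $\hat{X}$ in its affine hull. The
schematic image of $G\times Z$ under the action has support $Z$ and is
defined by a homogeneous ideal. Hence $\hat{X}$ is covered by affine open
subsets $\hat{X}_{f_i}$, with $f_i$ homogeneous of some degree $w_i$. The
equation $\sum f_i\shA=\shA$ gives $\sum f_i\shA_{-w_i}=\shO_X$. So one of
the ideals $f_i\shA_{-w_i}$ is the unit ideal near $x$. For this index, $f_i$
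is a unit over a neighborhood of $x$, and $w_i\in W_x$. Dividing $f_i$ by a
global unit, we obtain $f\in\Gamma(X,\shO_X)$ such that $x\in X_f$ and
$q^{-1}(X_f)=\hat{X}_{f_i}$. By Lemma~\ref{affine quotient}, $X_f$ is affine.
\end{proof}

\begin{remark}
In the situation of the theorem, $\Gamma(\hat{X},\shO_{\hat{X}})$ is a
multigraded homogeneous coordinate ring for $X$. Every quasicoherent sheaf
$\shF$ on $X$ comes from a graded module over this ring, by the argument of
\cite{AHS}. Namely, $q^*\shF$ is the restriction to $\hat{X}$ of the sheaf
associated to $\Gamma(\hat{X},q^*\shF)$, and $\shF=(q_*q^*\shF)_0$.
\end{remark}

%===========================================================
\section{Principal bundles and groups of Weil divisors}

We turn to the classification. From now on, $k$ is a field, $G$ is reductive,
and $X$ is a normal \emph{prevariety} of affine intersection, that is, a
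normal integral scheme of finite type with affine diagonal. Its function
field is $K$. The complement of a nonempty affine open subset of $X$ is a
union of prime divisors. An open subset is called \emph{big} if its
complement has codimension at least two.

A \emph{$G$-bundle in codimension one} is a principal $G$-bundle
$p\colon P\ra V$, in the flat topology, over a big open subset
$j\colon V\ra X$. Isomorphisms of such bundles need only be defined over a
smaller big open subset. Set
$$
\shR=\shR_P=j_*p_*\shO_P.
$$
Since $p_*\shO_P$ is flat and $X$ is normal, the sections of $\shR$ over an
open subset are those elements of the generic stalk that are regular at all
its points of codimension one. In particular, $\shR$ does not change if we
shrink $V$. We have $\shR^G=\shO_X$.

For a finite dimensional $G$-module $N$, the sheaf
$\shE_N=(\shR\otimes N)^G$ is the reflexive extension of the vector bundle
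associated to $P$ and $N$. Its dual is $\shE_{N^\vee}$. After choosing a
basis of $N$, a section of $\shE_N$ has \emph{coordinates} in $\shR$. It
vanishes along a prime divisor exactly when its coordinates are divisible by
a uniformizer at the generic point. We call the section \emph{unimodular} at
$x$ if some linear form on the stalk at $x$ sends it to $1$.

\begin{definition}
The bundle $P$ \emph{generates the topology} if for each affine open subset
$U\subset X$ and each $x\in U$, some $\shE_N$ has a global section that is
unimodular at $x$ and vanishes along all prime divisors in $X\setminus U$.
\end{definition}

\begin{definition}
A quotient presentation $q\colon\hat{X}\ra X$ is \emph{principal in
codimension one} if, for some big open subset $V$, the preimage $P=q^{-1}(V)$
is a principal $G$-bundle over $V$ and is schematically dense in $\hat{X}$.
Then $q_*\shO_{\hat{X}}\subset\shR_P$, and we call $q$ \emph{strict} if
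equality holds. Two such presentations are \emph{equivalent} if they define
isomorphic $G$-bundles in codimension one.
\end{definition}

Removing a prime divisor from a normal affine variety enlarges its ring of
functions. So for normal $\hat{X}$, strictness means that $q$ maps no divisor
into a closed subset of codimension at least two.

\begin{theorem}\label{classification}
The assignment $q\mapsto P$ is a bijection from the equivalence classes of
quotient presentations with group $G$ that are principal in codimension one
to the isomorphism classes of $G$-bundles in codimension one that generate
the topology. For such a bundle $P$, the following holds:
\begin{enumerate}
\item[(i)] Every sufficiently large $G$-stable subalgebra of finite type of
$\shR_P$ defines a quotient presentation in the class of $P$.
\item[(ii)] If $G$ is smooth, the class has a member with $\hat{X}$ normal.
\item[(iii)] The class has a strict member if and only if $\shR_P$ is of
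finite type. This member is unique up to isomorphism and dominates all
others.
\end{enumerate}
\end{theorem}

\begin{proof}
For an affine open subset $U\subset X$, we write $\shI$ for the ideal of its
reduced complement.

Suppose $\hat{X}=\Spec(\shA)$ is a quotient presentation with bundle $P$. As
$\hat{X}$ is quasiaffine, the ideal $\shI\shO_{\hat{X}}$ is globally
generated. So some finite dimensional $G$-submodule
$N'\subset\Gamma(X,\shI\shA)$ generates the unit ideal of
$A=\Gamma(U,\shA)$. The graded homomorphism of $A$-algebras
$$
A\otimes\Sym N'\lra A[t],\qquad f\mapsto ft\quad(f\in N')
$$
is equivariant and surjective. By reductivity, some $t^m$ with $m\geq1$ is
the image of an element $\lambda\in(A\otimes\Sym^mN')^G$. Set
$N=(\Sym^mN')^\vee$. The multiplication map $\Sym^mN'\ra\Gamma(X,\shI\shA)$
is a global section $s$ of $\shE_N$ that vanishes along $X\setminus U$.
Moreover, $\lambda$ is a section of $\shE_N^\vee$ over $U$ with
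$\lambda(s)=1$. Hence $P$ generates the topology.

Conversely, suppose that $P$ generates the topology. Given $x\in U$, take a
section $s$ as in the definition, with coordinates $f_i\in\Gamma(X,\shR)$.
Unimodularity gives a relation $\sum f_ig_i=1$, where the $g_i$ are sections
of $\shR$ near $x$. Let $U'$ be a member of a fixed finite affine open
covering of $X$. Since $U\cap U'$ is affine, we can write
$1=\sum u_\nu h_\nu$ with $u_\nu\in\Gamma(U',\shI)$ and
$h_\nu\in\Gamma(U\cap U',\shO_X)$. On $U'$, the $h_\nu$ have poles only along
prime divisors on which $s$ vanishes. So for large $m$ we have relations
$$
f_i^m=\sum_\nu u_\nu\cdot(f_i^mh_\nu),\qquad f_i^mh_\nu\in\Gamma(U',\shR).
$$

Choose finitely many triples $(x,U,s)$ such that the neighborhoods on which
$\sum f_ig_i=1$ cover $X$. The sheaf $\shR$ is the filtered union of its
coherent $G$-submodules. Hence every sufficiently large $G$-stable subalgebra
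$\shA\subset\shR$ of finite type contains the finitely many local sections
$f_i$, $g_i$ and $f_i^mh_\nu$, and agrees with $\shR$ over $V$. The morphism
$q\colon\hat{X}=\Spec(\shA)\ra X$ is a good quotient, because
$\shR^G=\shO_X$. The functions $f_i$, taken for all chosen triples, have no
common zero on $\hat{X}$. Since $f_i^m$ is a section of $\shI\shA$, the set
$\hat{X}_{f_i}$ lies in the affine scheme $q^{-1}(U)$, and is therefore
affine. So $\hat{X}$ is quasiaffine. This proves (i) and the surjectivity of
$q\mapsto P$. Injectivity holds by definition.

If $G$ is smooth, then $P$ is normal and $\hat{X}$ is reduced. The
normalization of $\hat{X}$ is finite over $\hat{X}$, inherits the $G$-action,
and contains $P$ as a dense open subset. It is thus given by a larger
$G$-stable subalgebra of finite type of $\shR$, which proves (ii). Assertion
(iii) follows from (i) and the definition of strictness.
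\end{proof}

For diagonalizable groups, this can be expressed by divisors. The following
notion is modeled on \cite{AHS}, with $K^\times$ in place of the character
lattice.

\begin{definition}
A \emph{triangle} on $X$ is a factorization
$$
K^\times\lra\hat{M}\stackrel{\phi}{\lra}\WDiv(X)
$$
of the divisor map through an abelian group, subject to two conditions. The
first map is injective with finitely generated cokernel. The sets
$X\setminus\Supp(D)$, for effective $D\in\phi(\hat{M})$, form a basis of the
topology of $X$.
\end{definition}

\begin{corollary}\label{triangles}
Let $G=\Spec k[W]$. The equivalence classes of quotient presentations with
group $G$ that are principal in codimension one correspond bijectively to the
isomorphism classes of triangles with an identification
$\hat{M}/K^\times=W$.
\end{corollary}

\begin{proof}
Principal $G$-bundles are the spectra of $W$-graded algebras whose degree
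zero part is the structure sheaf, whose components are invertible, and whose
multiplication maps between components are bijective
\cite[Proposition~4.1]{SGA3}. Given $P$, let $\hat{M}$ be the multiplicative
group of nonzero homogeneous elements in the generic stalk of
$\shR=\bigoplus\shR_w$. Let $\phi(m)$ be the divisor of $m$ as a rational
section of the reflexive rank one sheaf $\shR_w$.

Conversely, let $K^\times\subset\hat{M}\ra\WDiv(X)$ be a factorization of the
divisor map with $\hat{M}/K^\times=W$. Adjoining a zero to each coset of
$K^\times$ gives one-dimensional $K$-vector spaces, whose sum is a $W$-graded
$K$-algebra. Let $\Gamma(U,\shR_w)$ consist of zero and of the $m$ in the
coset $w$ with $\phi(m)|_U\geq0$. Over the regular locus of $X$ this defines
a principal $G$-bundle. The two constructions are mutually inverse.

It remains to compare the conditions on the topology. Every $\shE_N$ is a
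direct sum of sheaves $\shR_w$, and a section is unimodular at $x$ if and
only if one of its components is. So it suffices to consider nonzero global
sections $m$ of the $\shR_w$. For $D=\phi(m)$, the pair $(\shR_w,m)$ is
isomorphic to $(\shO_X(D),1)$. Hence $m$ is unimodular at $x$ and vanishes
along $X\setminus U$ if and only if $x\in X\setminus\Supp(D)\subset U$. Now
apply Theorem~\ref{classification}.
\end{proof}

\begin{example}
Let $X$ be toric, and let $M\ra\hat{M}_0\ra\WDiv^T(X)$ be a triangle in the
sense of \cite{AHS}. The corresponding toric quotient presentation is normal,
is principal in codimension one, and contracts no divisors. Its homogeneous
rational functions form the pushout $(K^\times\oplus\hat{M}_0)/M$. So it is
the strict member of the class that Corollary~\ref{triangles} attaches to
this pushout. In the same way, part (iii) of Theorem~\ref{classification}
covers the known construction from divisorial algebras of finite type
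\cite{ADHL}.
\end{example}

\begin{example}
For arbitrary $X$, choose an affine open covering $U_1,\ldots,U_r$ with
reduced complements $D_i$. Then
$\hat{M}=K^\times\oplus\ZZ^r$, where the $i$-th basis vector maps to $D_i$,
is a triangle. Indeed, for nonzero $f\in\Gamma(U_i,\shO_X)$ and large $m$,
the divisor $\divis(f)+mD_i$ is effective with complement $(U_i)_f$. So $X$
is a good quotient of a normal quasiaffine variety by a torus, and the
quotient is principal in codimension one.
\end{example}

%===========================================================
\section{Strict quotient presentations}

In this last section we show that strict presentations need not exist. The
obstruction comes from the following dimension estimate.

\begin{lemma}\label{small}
Let $P\ra V$ be a $G$-bundle in codimension one such that $\shR_P$ is of
finite type, and let $N\neq0$ be a finite dimensional $G$-module. Then the
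graded algebra $\shS=(\shR_P\otimes\Sym N)^G$ is of finite type. The scheme
$Q=\Proj(\shS)$ is integral and restricts to the projective bundle
$\PP(\shE_N)$ over $V$. If $Z\subset X$ is closed of codimension at least
two, then its preimage has codimension at least two in $Q$.
\end{lemma}

\begin{proof}
The first assertion is the finite generation of invariants for reductive
groups. The sheaf $\shS$ is the direct image of the symmetric algebra of
$\shE_N$ over $V\setminus Z$, and agrees with that symmetric algebra over
$V$. Hence $\Spec(\shS)$ is normal and integral. Over any affine open subset
of $X$, all functions on $\Spec(\shS)$ defined off the preimage of $Z$ extend
across it. So this preimage contains no divisor. The same then holds in $Q$.
\end{proof}

\begin{example}
Suppose a normal surface $X$ has a strict presentation with diagonalizable
group. For each divisor $D$ in its triangle, the lemma shows that the proper
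birational morphism $\Proj(\bigoplus_{i\geq0}\shO_X(iD))\ra X$ contracts no
curves. So it is an isomorphism, and $D$ is $\QQ$-Cartier. Consequently,
Schr\"oer's complete normal surfaces with trivial Picard group
\cite{Schroer} have no strict presentation with diagonalizable group.
\end{example}

To exclude all reductive groups, we use second Chern classes. Let $k=\CC$.
All Chow groups are taken with rational coefficients. We need Mumford's
theorem \cite{Mumford}, in the form given by the method of \cite{BS}: if a
smooth projective complex surface has a nonzero regular $2$-form, then its
group $\CH_0$ is not generated by the points of a curve.

Let $E$ be an elliptic curve, $S=E\times E$, and $L$ a very ample invertible
sheaf on $S$. The subgroup $c_1(L)\cap\CH_1(S)$ is supported on a curve in
$|L|$. So there is a point $p=(a,b)\in S$ whose class in
$$
\Theta=\CH_0(S)/\bigl(c_1(L)\cap\CH_1(S)\bigr)
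$$
is nonzero. Let $e_1,e_2,e_3\in E$ be the points of order two, and let $u$ be
a rational function on $E$ with divisor $[e_1]+[e_2]-[e_3]-[0]$. Consider the
rational function
$$
h(v,w)=u(v-a)/u(w-b)
$$
on $S$. Its zero divisor $D_0$ and its polar divisor $D_\infty$ are reduced,
and each consists of two fibers of either projection. So their complements
are affine. They meet transversally in eight points $p_1,\ldots,p_8$, which
are translates of $p$ by $2$-torsion points. For $2e=0$ we have
$2[a+e]=2[a]$ in the Picard group of $E$. Therefore $[p_i]=[p]$ in
$\CH_0(S)$.

Let $X_0=\Spec\bigoplus_{m\geq0}\Gamma(S,L^{\otimes m})$ be the normal affine
cone over $S$, with vertex $x$. Then $X_0\setminus x$ is a $\GG_m$-bundle
over $S$. Let $\Gamma_i\subset X_0$ be the closure of the fiber over $p_i$;
it passes through $x$. Let $X_1$ be the normalization of the closure of the
graph of $h$ in $X_0\times\PP^1$. The projection $\sigma\colon X_1\ra X_0$ is
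projective, with fibers of dimension at most one. Over $X_0\setminus x$ it is
the blowing up of the disjoint smooth curves $\Gamma_i\setminus x$. Define
$$
X=X_0\cup X_1
$$
by gluing along the common open subset $X_0\setminus\bigcup\Gamma_i$.

This is a normal prevariety of dimension three. It is covered by the affine
open subsets $X_0$, $X_1'$ and $X_1''$, where the latter two are the
preimages of $\PP^1\setminus\infty$ and $\PP^1\setminus0$ under the affine
morphism $h\colon X_1\ra\PP^1$. The intersection $X_1'\cap X_1''$ is affine.
The intersections $X_0\cap X_1'$ and $X_0\cap X_1''$ are the $\GG_m$-bundles
over $S\setminus D_\infty$ and $S\setminus D_0$, so they are affine too. Thus
$X$ is of affine intersection.

The next lemma is a known property of cones; compare \cite{Kurano}.

\begin{lemma}\label{chow}
Let $U\subset X_0$ be an open neighborhood of $x$, and set
$U^\circ=U\setminus x$. Every closed curve in $U$ that misses $x$ has class
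zero in $\CH_1(U^\circ)$. The classes of the curves $\Gamma_i$ in
$\CH_1(U^\circ)$ are equal and nonzero.
\end{lemma}

\begin{proof}
Let $C\subset X_0$ be a closed integral curve with $x\notin C$. The scalar
multiplication $\AA^1\times X_0\ra X_0$ maps $0\times X_0$ to $x$. So the
preimage of $C$ is a closed surface isomorphic to $\GG_m\times C$. Its
closure in $\PP^1\times X_0$ has fiber $C$ over $1$ and empty fiber over $0$.
Hence $[C]=0$ in $\CH_1(X_0)$. This proves the first assertion. With the
localization sequence, it also gives
$\CH_1(U^\circ)=\CH_1(X_0\setminus x)$. Pullback along the $\GG_m$-bundle
identifies the latter group with $\Theta$ \cite[Example~2.6.3]{Fulton}, and
$[\Gamma_i]$ corresponds to $[p_i]=[p]\neq0$.
\end{proof}

\begin{theorem}\label{no strict}
The normal complex threefold $X$ is of affine intersection, but has no strict
quotient presentation for any reductive group.
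\end{theorem}

\begin{proof}
Suppose $\hat{X}=\Spec(\shR_P)$ is a strict presentation with group $G$.
Choose a faithful $G$-module $N_0\neq0$. The quotient $\GL(N_0)/G$ is affine,
since $G$ is reductive. The reflexive sheaf $\shE_{N_0}$ is locally free at
all but finitely many smooth points of $X$. The reduction $P$ of its frame
bundle is a section of a bundle with affine fiber $\GL(N_0)/G$, so it extends
across subsets of codimension two. We may therefore assume that $P$ is
defined at all but finitely many smooth points. Choose an affine open
neighborhood $U\subset X_0$ of $x$ such that $P$ is defined over both
$U^\circ\subset X_0$ and $U_1^\circ=\sigma^{-1}(U^\circ)\subset X_1$.

Set $N=(N_0\oplus N_0^\vee)^{\otimes2}$ and $r=\dim N$. Let $\shE_0$ and
$\shE_1$ be the restrictions of $\shE_N$ to $U^\circ$ and $U_1^\circ$. These
are vector bundles with trivial determinant, and they agree away from the
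curves $\Gamma_i$.

First, we show that
\begin{equation}\label{cohomology}
H^1(C,\shE_1|_C)\neq0
\end{equation}
for each fiber $C\simeq\PP^1$ of $U_1^\circ\ra U^\circ$ over a point of some
$\Gamma_i$. If $\shE_{N_0}|_C$ were trivial, then $P|_C$ would be given by a
morphism $C\ra\GL(N_0)/G$, which must be constant. Then $C$ would lift to the
quasiaffine scheme $\hat{X}$, which is absurd. So $\shE_{N_0}|_C$ has a
summand $\shO(d)$ with $d\neq0$. Thus $\shE_1|_C$ has the summand
$\shO(-2|d|)$, and \eqref{cohomology} follows.

Second, we claim that
\begin{equation}\label{vanishing}
c_2(\shE_0)=0\quad\text{and}\quad\sigma_*c_2(\shE_1)=0
\quad\text{in }\CH_1(U^\circ).
\end{equation}
Let $Q\ra X$ be as in Lemma~\ref{small}, and let $Q_1$ be the preimage of
$\sigma^{-1}(U)\subset X_1$. This is a variety of dimension $r+2$ that is
projective over $U$. Since $\sigma^{-1}(x)$ has dimension at most one, the
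lemma shows that the fiber $F$ of $Q_1\ra U$ over $x$ has dimension at
most~$r$. Choose $m>0$ such that $\shO_Q(m)$ is invertible, and write its
restriction to $Q_1$ as a difference of very ample sheaves. Any $r+1$ general
very ample divisors have no common point on $F$. So the class
$$
c_1(\shO_Q(m))^{r+1}\cap[Q_1]
$$
is represented by a $1$-cycle disjoint from $F$. Its direct image in $U$ is a
combination of closed curves that miss $x$, hence is zero in
$\CH_1(U^\circ)$ by Lemma~\ref{chow}. On the other hand, $Q_1$ restricts to
$\PP(\shE_1)$ over $U^\circ$. By the formula for the second Segre class, this
direct image equals
$$
m^{r+1}\sigma_*\bigl(c_1(\shE_1)^2-c_2(\shE_1)\bigr)
=-m^{r+1}\sigma_*c_2(\shE_1).
$$
This proves the second equation in \eqref{vanishing}. The same argument, with
$U\subset X_0$ in place of $\sigma^{-1}(U)\subset X_1$, proves the first.

Third, we use the standard comparison of second Chern classes under the
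blowing up $\sigma\colon U_1^\circ\ra U^\circ$. The sheaf $\sigma_*\shE_1$ is
torsion free, and its reflexive hull is $\shE_0$. Set
$\shQ=\shE_0/\sigma_*\shE_1$. Both $\shQ$ and $R^1\sigma_*\shE_1$ are
supported on the curves $\Gamma_i$. Let $d_i$ be the sum of their lengths at
the generic point of $\Gamma_i$. As the fibers of $\sigma$ have dimension at
most one, the stalks of $R^1\sigma_*\shE_1$ surject onto the groups in
\eqref{cohomology}. Hence $d_i>0$. For $\kappa=[\shE_1]-r[\shO]$ we have
$$
\sigma_!\kappa=[\shE_0]-r[\shO]-[\shQ]-[R^1\sigma_*\shE_1]
$$
in the Grothendieck group of the smooth variety $U^\circ$. The Chern
character of $\kappa$ begins in codimension two, with the term
$-c_2(\shE_1)$. So the Grothendieck--Riemann--Roch theorem
\cite[Theorem~15.2]{Fulton} gives
$$
-\sigma_*c_2(\shE_1)=\ch_2(\sigma_!\kappa)
=-c_2(\shE_0)-\sum_i d_i[\Gamma_i].
$$
With \eqref{vanishing} we obtain $\sum d_i[\Gamma_i]=0$ in
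$\CH_1(U^\circ)$. This contradicts Lemma~\ref{chow}.
\end{proof}

\begin{remark}
By Theorem~\ref{classification}, the threefold $X$ is a good quotient of a
normal quasiaffine variety by $\GG_m^3$, principal in codimension one. Every
normal presentation that is principal in codimension one contracts a divisor.
In particular, $X$ carries no principal $\GL_n$-bundle with quasiaffine total
space. So good quotients cannot be replaced by strict or free quotients in
Theorem~\ref{existence}, even for normal threefolds. We do not know whether
every \emph{separated} normal variety has a strict presentation for some
reductive group.
\end{remark}

%===========================================================

\end{document}
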